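# Extinction and asymptotic shape for the fourth-order total variation flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=-\Delta\operatorname{div}(\nabla u/|\nabla u|)$ in $\mathbb R^n$, with no symmetry, smallness or smoothness assumption on the data. We show that the mass above each level decays at least at the rate given by the bending energy of the level set. This yields a maximum principle, smoothing estimates, and an extinction time bound with the optimal constant in every dimension $n\ge3$. In $\mathbb R^3$ every nonnegative solution vanishes exactly at time $\frac1{8\pi}\int u_0$, and if its second moment is finite, its extinction profile is a multiple of the characteristic function of a ball. In $\mathbb R^2$ every solution of nonzero mass converges to an explicit self-similar solution. In these two dimensions we also determine which characteristic functions keep their form.

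## 1. Introduction

The fourth-order total variation flow
$$u_t=-\Delta\operatorname{div}\frac{\nabla u}{|\nabla u|},\qquad u(0)=u_0, \tag{1.1}$$
arises in crystal surface relaxation and in image processing. It is the gradient flow of $TV(u)=\int|Du|$ in $H=\dot H^{-1}(\mathbb R^n)$. We take $n\geq 2$ throughout.

Giga, Kuroda and Łasica [GKL] proved well-posedness for $u_0\in X$. Here $X=H$ if $n\ge3$, and $X=H\oplus\mathbb R\psi$ if $n=2$, where $\psi\in C_c^\infty$ has integral $1$. For $n=2$ the coefficient of $\psi$ is called the *mass*. It is conserved, and it equals $\int u$ when $u\in L^1$. The extinction time is $T=\inf\{t:u(t)=0\}\in[0,\infty]$.

### Previous results

Giga and Kohn [GK] proved extinction time estimates on the torus for $n\le4$. These were extended to the Dirichlet problem in [GKM]. The survey [GKL2, §5] gives a formal computation controlling $L^p$ norms along the flow, and deduces by interpolation, again formally, extinction bounds that include $n\ge5$. A rigorous version is announced there; we are not aware that it has appeared.

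In [GKL] the solutions with radial piecewise constant data are computed. In $\mathbb R^3$ the characteristic function of a ball keeps its form, expands, and vanishes in finite time. In $\mathbb R^2$ that of a disc instantly develops a tail $t|x|^{-3}$. The three-dimensional examples show that (1.1) has no comparison principle, so explicit solutions cannot serve as barriers. To our knowledge, neither exact extinction times nor asymptotic shapes were known for general data.

### New results

Let $\omega_n=|B_1|$. For $n\ge3$ put
$$W(m)=n(n-1)\,\omega_n^{3/n}\,m^{1-3/n}\quad(m>0),\qquad W(0)=0 .$$
For $n=2$ put $W\equiv0$. Thus $W$ is concave, nondecreasing and lower semicontinuous on $[0,\infty)$. For $n=3$ it equals $8\pi$ on $(0,\infty)$.

**Theorem 1.** *Let $u_0\in X\cap L^1_{loc}$. For all $k,t\ge0$,*
$$\int (u(t)-k)_+\ \le\ \sup_A\Big\{\int_A(u_0-k)-t\,W(|A|)\Big\}, \tag{1.2}$$
*where $A$ ranges over bounded measurable sets. Moreover:*

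*(a) The bounds $u\le k$ and $u\ge-k$ are preserved for every $k\ge0$, and $\|u(t)\|_p$ is nonincreasing for $1\le p\le\infty$.*

*(b) If $n\ge3$, then*
$$T\le\frac1{n(n-1)\omega_n^{3/n}}\ \sup_{|A|>0}|A|^{\frac3n-1}\Big|\int_Au_0\Big| , \tag{1.3}$$
*and the constant is optimal for every $n$. In particular $T<\infty$ if $u_0\in L^{n/3,\infty}$. For nonnegative radially nonincreasing data this condition is also necessary.*

*(c) If $n\ge3$ and $n/3<p<\infty$, then $\|u(t)\|_\infty\le C\,t^{-\frac n{3p-n}}\|u_0\|_p^{\frac{3p}{3p-n}}$. If $n\le4$, every solution with datum in $X$ is bounded for $t>0$. If $n\ge5$, there is $u_0\in X$ with $TV(u_0)<\infty$ such that $u(t)$ is unbounded for all $t$.*

Part (a) is anticipated by the formal computation in [GKL2]. Part (b) is an analogue of the Marcinkiewicz space estimates for fast diffusion [V], whose proofs rely on comparison.

**Theorem 2.** *Let $n=3$ and $0\le u_0\in X\cap L^1_{loc}$.*

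*(a) The extinction time is*
$$T=\frac1{8\pi}\int u_0 .$$
*If $T<\infty$, then $\int u(t)=8\pi(T-t)$ for $0\le t\le T$.*

*(b) Suppose $0<\int|x|^2u_0<\infty$, and put $U_t(y)=(T-t)^{-5/2}u\big(t,(T-t)^{-1/2}y\big)$. There is $R\in(0,\infty)$ such that, as $t\uparrow T$,*
$$U_t\to 6R^{-3}\,\mathbf 1_{B_R}\quad\text{in }L^p\text{ for all }1\le p<\infty .$$
*Also $TV(U_t)$ and $\|U_t\|_\infty$ converge to their values for the limit.*

The second moment in (b) cannot be replaced by a moment of lower order (Section 8).

**Theorem 3.** *Let $n=2$, and let $u_0\in X$ have mass $M>0$. No sign condition is imposed. Put $R=6\pi/M$ and*
$$F(y)=4R^{-3}\,\mathbf 1_{\{|y|<R\}}+|y|^{-3}\,\mathbf 1_{\{|y|>R\}},\qquad U_t(y)=t^2u(t,ty).$$
*As $t\to\infty$, we have $U_t-F\to0$ in $H$ and in $L^p$ for $2\le p<\infty$, and $TV(U_t)\to TV(F)$. If $0\le u_0\in L^1$, the convergence also holds in $L^1$.*

The case $M<0$ follows by changing sign.

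The main question asked in [GKL] is whether a characteristic function keeps its form. The next theorem answers it for arbitrary bounded sets in dimensions two and three. Sets are identified up to null sets.

**Theorem 4.** *Let $0\le u_0\in X\cap L^1$ and $u_0\ne0$.*

*(a) If $n=2$, then for a.e. $t>0$ the function $u(t)$ has unbounded support and is not a multiple of a characteristic function.*

*(b) If $n=3$, then for a.e. $t\in(0,T)$ the set $\{u(t)>0\}$ either is a ball or has infinite measure. If $u(t)=a(t)\mathbf 1_{E(t)}$ on some interval $[0,t_0)$, then $E(0)$ is a ball.*

### Method

In one implicit time step, we perturb a single horizontal layer of the minimizer by the heat flow. This is a form of the flow interchange technique of [MMS]. The heat flow lowers the total variation of the layer at a rate controlled from below by the curvature of its level sets. Sharp Willmore-type inequalities then apply, and the number $8\pi$ is Willmore's constant.

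## 2. Preliminaries

We write $(\cdot,\cdot)$ and $\|\cdot\|_H$ for the inner product and norm of $H$, so that $(f,-\Delta\zeta)=\langle f,\zeta\rangle$. Let $q=n/(n-1)$. We use the following facts from [GKL, §§2–4] and the general theory in [B].

**(F1)** The curve $u(t)-u_0\in H$ is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$. It is characterized by
$$(-u_t,\,v-u(t))\le TV(v)-TV(u(t))\quad\text{for all }v\in u_0+H\text{ and a.e. }t. \tag{2.1}$$
The flow is a contraction for $\|\cdot\|_H$. For $t>0$, $TV(u(t))$ is finite, continuous and nonincreasing.

**(F2)** Let $J_\tau f$ be the minimizer of $\tau TV(v)+\frac12\|v-f\|_H^2$ over $f+H$. Then $u=J_\tau f$ satisfies
$$(f-u,\,v-u)\le\tau\big(TV(v)-TV(u)\big)\quad\text{for all }v\in f+H. \tag{2.2}$$
The map $J_\tau$ is a contraction, and $J_\tau^{\lceil t/\tau\rceil}u_0-u(t)\to0$ in $H$ as $\tau\to0$.

**(F3)** If $v\in X$ and $TV(v)<\infty$, then $\|v\|_q\le C\,TV(v)$. Every $\varphi\in H$ is the limit in $H$ of mean-zero functions $\varphi_j\in C_c^\infty$ with $TV(\varphi_j)\to TV(\varphi)$.

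Taking $v=u\pm\varphi$ in (2.1) gives
$$|(u(t)-u(s),\varphi)|\le|t-s|\,TV(\varphi)\qquad(\varphi\in H). \tag{2.3}$$

If $\rho_\varepsilon$ is a standard mollifier and $u_0\in X$, then $\rho_\varepsilon*u_0\in L^2\cap L^\infty$ and $\rho_\varepsilon*u_0-u_0\to0$ in $H$. Both facts follow from the Fourier transform.

Splitting $v=e^{\sigma\Delta}v+(v-e^{\sigma\Delta}v)$ and using $\|v-e^{\sigma\Delta}v\|_1\le C\sqrt\sigma\,TV(v)$, we get
$$\|v\|_2\le\sigma^{-1/2}\|v\|_H+C\big(\sqrt\sigma\,TV(v)\|v\|_\infty\big)^{1/2}\qquad(\sigma>0). \tag{2.4}$$

For $n\ge3$ let $G$ be the Newton kernel. If $B$ is a ball and $f\in H\cap L^1_{loc}$, then
$$(f,\mathbf 1_B)=\int f\,(G*\mathbf 1_B),$$
provided that $f\ge0$ or the integral converges absolutely. To see this, test $f$ with $(G*\mathbf 1_B-\varepsilon)_+$ and let $\varepsilon\to0$.

**Radial solutions.** For $n=2,3$ we use the vector field of [GKL],
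$$Z_r(x)=z(|x|/r)\frac{x}{|x|},\qquad z(s)=\tfrac12(s^3-3s)\ \ (s\le1),\qquad z(s)=-1\ \ (s\ge1).$$
It is $C^1$, with $|Z_r|\le 1$ everywhere and $|Z_r|<1$ in $B_r$. The function $h_r=-\operatorname{div}Z_r$ has $\nabla h_r\in L^2$, and a direct computation gives
$$\Delta h_r=-\frac{n(n+2)}{r^3}\mathbf 1_{B_r}+\frac{(n-1)(3-n)}{|x|^3}\mathbf 1_{B_r^c}+\frac3{r^2}\,\mathcal H^{n-1}|_{\partial B_r}. \tag{2.5}$$
For $\varphi\in H$ with $TV(\varphi)<\infty$,
$$(-\Delta h_r,\varphi)=\int Z_r\cdot D\varphi. \tag{2.6}$$
Indeed, this holds for the functions $\varphi_j$ of (F3), and $D\varphi_j\to D\varphi$ against bounded continuous functions because the total variations converge.

If $v$ is radially nonincreasing and constant on $B_r$, then $\int Z_r\cdot Dv=TV(v)$. By (2.6), a curve in $X$ of such functions, with finite total variation and $v_t=\Delta h_{r(t)}$, satisfies (2.1).

**Two geometric results.** Let $\mathrm{II}$ denote the second fundamental form of a hypersurface, and let $\kappa=\operatorname{tr}\mathrm{II}$.

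Let $n\ge3$, and let $\Omega\ne\emptyset$ be a bounded open set with smooth boundary. Theorem 1.2 of [AFM], with $p=2$, states that
$$\int_{\partial\Omega}\kappa^2\ge(n-1)^2n\omega_n\operatorname{Cap}(\Omega)^{\frac{n-3}{n-2}},$$
where $\operatorname{Cap}(B_r)=r^{n-2}$. For $n=3$ this is Willmore's inequality. Balls minimize capacity for given volume, so
$$\int_{\partial\Omega}|\mathrm{II}|^2\ge\frac1{n-1}\int_{\partial\Omega}\kappa^2\ge W(|\Omega|). \tag{2.7}$$

The second result is due to De Lellis and Müller [DM]. Let $\Sigma\subset\mathbb R^3$ be a smooth closed connected surface of area $4\pi$, and suppose that $\delta=\|\mathrm{II}-\frac\kappa2\mathrm{Id}\|_{L^2(\Sigma)}$ is small. Then there are a parametrization $\Psi:S^2\to\Sigma$ and a point $c$ with $\|\Psi-c-\mathrm{id}\|_{W^{2,2}}\le C\delta$.

## 3. Curvature of level sets as dissipation

Let $\mathcal S$ be the class of smooth nonnegative $v\in W^{1,1}(\mathbb R^n)$ that tend to $0$ at infinity. By Sard's theorem, $\{v>s\}$ is a bounded open set with smooth boundary for a.e. $s>0$. Define
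$$\mathcal C(v)=\int_0^\infty\!\!\int_{\{v=s\}}|\mathrm{II}|^2\,d\mathcal H^{n-1}ds=\int_{\{\nabla v\ne0\}}|\mathrm{II}|^2|\nabla v| .$$

Recall that $v_j\to w$ *strictly* if $v_j\to w$ in $L^1$ and $TV(v_j)\to TV(w)$. For $0\le w\in BV(\mathbb R^n)$ put
$$\mathcal D(w)=\inf\big\{\liminf_j\mathcal C(v_j):\ v_j\in\mathcal S,\ v_j\to w\text{ strictly}\big\}.$$
This functional is positively one-homogeneous. It is lower semicontinuous under strict convergence, since that convergence comes from a metric.

**Lemma 5.** *Let $0\le w\in BV\cap L^\infty$.*

*(i) $\mathcal D(w)\ge\int_0^\infty W(|\{w>s\}|)\,ds$.*

*(ii) Let $n=2$ and $w\neq0$. Then $\mathcal D(w)\ge4\pi^2\|w\|_\infty^2/TV(w)$. If $w$ vanishes outside $B_\rho$, then also $\mathcal D(w)\ge2\pi\|w\|_\infty/(3\rho)$.*

*(iii) Let $n=3$ and $0<|E|<\infty$. If $w_j\to\mathbf 1_E$ in $L^1$ and $\liminf_j\mathcal D(w_j)\le8\pi$, then $E$ is a ball.*

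*Proof.* For (i) and (ii), take $v_j\in\mathcal S$ converging strictly to $w$, with $\mathcal C(v_j)\to\mathcal D(w)$.

(i) We have $\liminf_j|\{v_j>s\}|\ge|\{w>s\}|$ for each $s>0$. Apply (2.7) and Fatou's lemma.

(ii) A closed plane curve has $\int|\kappa|\ge2\pi$. By Cauchy–Schwarz, $(2\pi\max v_j)^2\le\mathcal C(v_j)TV(v_j)$. This gives the first bound.

If $w=0$ outside $B_\rho$, strict convergence gives $\int_{|x|>2\rho}|\nabla v_j|\to0$. Along a subsequence, the length of $\{v_j=s\}\cap\{|x|>2\rho\}$ therefore tends to $0$ for a.e. $s$. For $0<s<\|w\|_\infty$ and large $j$, the set $\{v_j=s\}$ meets $B_{2\rho}$. Hence, for a.e. such $s$, it eventually has a component $\Gamma\subset B_{3\rho}$. The length of $\Gamma$ is $-\int_\Gamma x\cdot\vec\kappa\le3\rho\int_\Gamma|\kappa|$. By Cauchy–Schwarz, $\int_\Gamma\kappa^2\ge2\pi/(3\rho)$. Fatou's lemma gives the second bound.

(iii) Choose $v_j\in\mathcal S$ with $v_j\to\mathbf 1_E$ in $L^1$ and $\limsup_j\mathcal C(v_j)\le8\pi$. By Fatou's lemma there is $s\in(0,1)$, regular for all $v_j$, such that the sets $\Omega_j=\{v_j>s\}$ satisfy $\liminf_j\int_{\partial\Omega_j}|\mathrm{II}|^2\le8\pi$. Also $\mathbf 1_{\Omega_j}\to\mathbf 1_E$ in $L^1$.

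Each component of $\partial\Omega_j$ has $\frac12\int\kappa^2\ge8\pi$. So along a subsequence $\partial\Omega_j$ is connected, and
$$\int_{\partial\Omega_j}\big|\mathrm{II}-\tfrac\kappa2\mathrm{Id}\big|^2=\int_{\partial\Omega_j}\big(|\mathrm{II}|^2-\tfrac12\kappa^2\big)\to0 .$$
By [DM] and the embedding $W^{2,2}(S^2)\subset C^0$, a translated and dilated copy of $\partial\Omega_j$ has a parametrization uniformly close to the identity of $S^2$. By homotopy invariance of the degree, $\Omega_j$ lies between two concentric balls whose ratio of radii tends to $1$. Hence $E$ is a ball. ∎

**Lemma 6.** *If $0\le w\in BV\cap L^\infty$, then*
$$\liminf_{\sigma\downarrow0}\frac{TV(w)-TV(e^{\sigma\Delta}w)}{\sigma}\ge\mathcal D(w).$$

*Proof.* For $s>0$ the function $v=e^{s\Delta}w$ lies in $\mathcal S$, and all its derivatives lie in $L^1\cap L^\infty$. With $N_\varepsilon(p)=\sqrt{|p|^2+\varepsilon^2}-\varepsilon$, integration by parts gives
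$$-\frac d{ds}\int N_\varepsilon(\nabla v)=\int\sum_iD^2N_\varepsilon(\nabla v)\,\nabla\partial_iv\cdot\nabla\partial_iv .$$
The integrand is nonnegative. Where $\nabla v\ne0$, let $\Pi$ be the orthogonal projection onto $(\nabla v)^\perp$. Then
$$D^2N_\varepsilon(\nabla v)\ge\frac{\Pi}{\sqrt{|\nabla v|^2+\varepsilon^2}},\qquad|\Pi D^2v|\ge|\Pi D^2v\,\Pi|=|\mathrm{II}|\,|\nabla v| .$$
Integrate over $s\in(\delta,\sigma)$, let $\varepsilon\to0$, and then let $\delta\to0$, using $TV(e^{\delta\Delta}w)\le TV(w)$. We obtain
$$TV(w)-TV(e^{\sigma\Delta}w)\ge\int_0^\sigma\mathcal C(e^{s\Delta}w)\,ds .$$
Since $e^{s\Delta}w\to w$ strictly as $s\to0$, the lemma follows. ∎

For $0<a<b$ let $g_{a,b}(s)=\min\{(s-a)_+,\,b-a\}$.

**Proposition 7.** *Let $f\in X\cap L^2$, $u=J_\tau f$ and $g=g_{a,b}$. Then*
$$\int(u-f)\,g(u)\le-\tau\,\mathcal D(g(u)). \tag{3.1}$$
*Consequently, if $s>0$ and $E=\{u>s\}$ or $E=\{u\ge s\}$, then*
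$$\int_Eu\le\int_Ef-\tau W(|E|). \tag{3.2}$$

*Proof.* By (F3), $u\in L^q$, so $w=g(u)\in L^1\cap L^\infty$. Both $g$ and $s\mapsto s-g(s)$ are nondecreasing. The coarea formula therefore gives $TV(u)=TV(w)+TV(u-w)$.

Put $\zeta_\sigma=\int_0^\sigma e^{s\Delta}w\,ds\in W^{2,2}\cap L^n$, so that $\Delta\zeta_\sigma=e^{\sigma\Delta}w-w$. In (2.2) take
$$v=u+\Delta\zeta_\sigma=(u-w)+e^{\sigma\Delta}w .$$
This gives
$$\int(u-f)\zeta_\sigma=(f-u,\Delta\zeta_\sigma)\le\tau\big(TV(e^{\sigma\Delta}w)-TV(w)\big).$$
The first equality follows by approximating $\zeta_\sigma$ by test functions in $W^{1,2}\cap L^n$, since $u-f\in H\cap(L^q+L^2)$.

As $\sigma\to0$, we have $\zeta_\sigma/\sigma\to w$ in $L^2\cap L^n$. Lemma 6 now gives (3.1).

For (3.2), insert Lemma 5(i) in (3.1) and divide by $b-a$. Then let $b\downarrow a=s$, or let $a\uparrow b=s$. ∎

## 4. Proof of Theorem 1

### The estimate (1.2) and part (a)

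Fix $k\ge0$. For $r\ge0$ define
$$\Phi_r(v)=\sup_A\Big\{\int_A(v-k)-rW(|A|)\Big\}.$$
Then $\Phi_r(v)\le\Phi_0(v)=\int(v-k)_+$. If $v\in L^p$ for some $p<\infty$, the supremum may equally be taken over all sets of finite measure.

Let $f\in X\cap L^2$ and $u=J_\tau f$. We claim that
$$\Phi_r(u)\le\Phi_{r+\tau}(f). \tag{4.1}$$
Since $k\ge0$ and $W$ is nondecreasing, it suffices to consider sets $A\subset\{u>\varepsilon\}$ with $\varepsilon>0$ and $m=|A|>0$. Choose $s>0$ such that $E_1=\{u>s\}$ and $E_2=\{u\ge s\}$ satisfy $|E_1|\le m\le|E_2|$. Then
$$\int_A(u-k)-rW(m)\le\int(u-s)_++(s-k)m-rW(m).$$
The right side is convex in $m$, so it is at most its value at $m=|E_i|$ for $i=1$ or $i=2$. That value is $\int_{E_i}(u-k)-rW(|E_i|)$, which is at most $\Phi_{r+\tau}(f)$ by (3.2). This proves (4.1).

Applying (4.1) with $r=0$ to $\pm f$ gives $\int(|u|-k)_+\le\int(|f|-k)_+$ for all $k\ge0$. For $1<p<\infty$ we have $|s|^p=p(p-1)\int_0^\infty k^{p-2}(|s|-k)_+\,dk$. Hence
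$$\|J_\tau f\|_p\le\|f\|_p\qquad(1\le p\le\infty). \tag{4.2}$$
In particular $J_\tau f\in L^2$, so (4.1) can be iterated:
$$\Phi_0(J_{t/N}^Nf)\le\Phi_t(f).$$

The functional $\Phi_0(v)=\sup\{\int(v-k)\zeta:\zeta\in C_c^\infty,\ 0\le\zeta\le1\}$ is lower semicontinuous under distributional convergence. So (F2) gives (1.2) for $u_0\in X\cap L^2$.

For general $u_0$, translation invariance gives $\Phi_t(\rho_\varepsilon*u_0)\le\Phi_t(u_0)$, and we pass to the limit by contractivity. Part (a) follows from (1.2) for $\pm u$, in the same way as (4.2).

### Part (b)

Take $k=0$, and let $t$ be the right side of (1.3). The right side of (1.2) then vanishes for both $u_0$ and $-u_0$. This proves (1.3).

Conversely, if $u_0\ge0$, then (2.3) with $\varphi=\mathbf 1_{B_r}$ gives
$$\int u_0\,(G*\mathbf 1_{B_r})=\int_{B_r}G*u_0\le n\omega_nr^{n-1}\,T. \tag{4.3}$$
We have $G*\mathbf 1_{B_r}\ge cr^2$ on $B_r$. So a radially nonincreasing datum satisfies $u_0(x)\le CT|x|^{-3}$. This proves the necessity statement.

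For $n=3$, optimality of the constant follows from Theorem 2(a). For $n\ge4$ take
$$u_0^j=(n-1)(n-3)|x|^{-3}\,\mathbf 1_{\{1/j<|x|<j\}} .$$
Since $\int_{B_r}(n-1)(n-3)|x|^{-3}=W(|B_r|)$, the right side of (1.3) is at most $1$. On the other hand $G*u_0^j\uparrow(n-1)/|x|$, and the integral of this limit over $B_1$ is $n\omega_n$. By (4.3), $\liminf_jT(u_0^j)\ge1$.

### An entropy inequality

The following continuous-time form of (3.1) is needed for part (c) when $n=2$, and for Theorem 4.

**Proposition 8.** *Let $u_0\in X\cap L^2\cap L^\infty$ with $TV(u_0)<\infty$. Let $g=g_{a,b}$ and $\eta(s)=\int_0^sg$. Then*
$$\int\eta(u(t))+\int_0^t\mathcal D\big(g(u(s))\big)\,ds\le\int\eta(u_0). \tag{4.4}$$

*Proof.* Let $\tau=t/N$, $u^j=J_\tau^ju_0$ and $u_\tau(s)=u^{\lceil s/\tau\rceil}$. By convexity of $\eta$ and (3.1),
$$\int\eta(u^j)+\tau\,\mathcal D(g(u^j))\le\int\eta(u^{j-1}).$$
Summing gives (4.4) for $u_\tau$. By Fatou's lemma, it remains to show for each $s>0$ that $u_\tau(s)\to u(s)$ in $L^2$ and that $g(u_\tau(s))\to g(u(s))$ strictly.

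The iterates are bounded in $L^2\cap L^\infty$ by (4.2), and $TV(u^j)\le TV(u_0)$. So (2.4) gives the $L^2$ convergence. The functions $g(u_\tau(s))$ vanish outside sets of uniformly bounded measure, so they converge in $L^1$.

The numbers $d_j=\|u^j-u^{j-1}\|_H/\tau$ are nonincreasing by contractivity, and $\tau\sum_jd_j^2\le TV(u_0)$ by (2.2). Using (2.2) once more,
$$TV(u_\tau(s))\le TV(u(s))+\big(TV(u_0)/s\big)^{1/2}\,\|u_\tau(s)-u(s)\|_H .$$
Thus $TV(u_\tau(s))\to TV(u(s))$. Both terms on the right of $TV(v)=TV(g(v))+TV(v-g(v))$ are lower semicontinuous, so each of them converges.

The same reasoning shows that $s\mapsto g(u(s))$ is strictly continuous for $s>0$. Hence the integrand in (4.4) is measurable. ∎

### Part (c)

Let $n\ge3$. By Hölder's inequality, the right side of (1.2) vanishes when
$$k\ge\sup_{m>0}\Big(\|u_0\|_p\,m^{-1/p}-t\,\frac{W(m)}m\Big)=C\,t^{-\frac n{3p-n}}\|u_0\|_p^{\frac{3p}{3p-n}} .$$
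Applied to $\pm u$, this is the smoothing estimate.

Every solution has finite total variation, and so lies in $L^q$, at positive times. To prove boundedness for $n\le4$, we may therefore assume this of $u_0$.

For $n=3$ we have $q>n/3$, and the smoothing estimate applies.

For $n=4$ we have $q=n/3$. Given $t>0$, there is $m_0>0$ such that $|A|\le m_0$ implies
$$\int_A|u_0|\le\|u_0\|_{L^{4/3}(A)}|A|^{1/4}\le tW(|A|).$$
So the right side of (1.2) vanishes for $k=\|u_0\|_{4/3}\,m_0^{-3/4}$.

For $n=2$, first let $u_0$ be bounded. Proposition 8, Lemma 5(ii) and part (a) give
$$4\pi^2t\,\|g_{a,b}(u(t))\|_\infty^2\le\tfrac12\|u_0\|_2^2\;TV(u_0).$$
Let $a\to0$ and $b\to\infty$, and do the same for $-u$. With (F3) we get
$$\|u(t)\|_\infty\le C\,t^{-1/2}\,TV(u_0)^{3/2}\qquad(n=2). \tag{4.5}$$
Mollification removes the assumption that $u_0$ is bounded.

Finally let $n\ge5$, and take $u_0=|x|^{-\alpha}\mathbf 1_{B_1}$ with $3<\alpha<(n+2)/2$. Then $u_0\in L^{2n/(n+2)}\subset H$ and $TV(u_0)<\infty$. Suppose that $u(t)$ is bounded for some $t>0$. Since $u(t)\in L^q$ and $G\in L^1+L^n$, the function $G*|u(t)|$ is bounded. Then (2.3) gives, for $r<1$,
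$$c\,r^{n+2-\alpha}\le(u_0,\mathbf 1_{B_r})\le Cr^n+t\,n\omega_nr^{n-1}.$$
This is false for small $r$. ∎

## 5. Dimension three: proof of Theorem 2

### Mass and second moment

By Theorem 1(a), $u(t)\ge0$. Write $G*\mathbf 1_{B_r}=r^2/2-\phi_r$. Explicitly,
$$\phi_r(x)=\frac{|x|^2}6\quad(|x|\le r),\qquad\phi_r(x)=\frac{r^2}2-\frac{r^3}{3|x|}\quad(|x|\ge r),$$
and $0\le\phi_r\le\min\{|x|^2/6,\ r^2/2\}$.

Divide (4.3) by $r^2$ and let $r\to\infty$. Fatou's lemma gives $\int u_0\le8\pi T$. This settles the case $\int u_0=\infty$.

Now assume $u_0\in L^1$, and put $M(t)=\int u(t)$. For $s<t$, (2.3) gives
$$\frac{r^2}2\big(M(s)-M(t)\big)+\int\phi_r\,u(t)-\int\phi_r\,u(s)\le4\pi r^2(t-s). \tag{5.1}$$
Dividing by $r^2$ and using dominated convergence, we get $M(s)-M(t)\le8\pi(t-s)$.

In the other direction, (1.2) for $n=3$ reads
$$\int(u(t)-k)_+\le\Big(\int(u(s)-k)_+-8\pi(t-s)\Big)_+ . \tag{5.2}$$
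Taking $k=0$, we conclude that $M(t)=(M(0)-8\pi t)_+$. This proves (a).

For $s<t\le T$, the two explicit terms of order $r^2$ in (5.1) now cancel exactly. Let $r\to\infty$, and translate the origin. We find that
$$m_c(t):=\int|x-c|^2u(t)\quad\text{is nonincreasing in }t\text{, for every }c\in\mathbb R^3. \tag{5.3}$$

### A sharp inequality

**Lemma 9.** *If $0\le v\in BV(\mathbb R^3)$, then*
$$\|v\|_H^2\le\frac1{10\pi}\,\|v\|_1\,TV(v).$$
*For $v\ne0$, equality holds exactly when $v$ is a multiple of the characteristic function of a ball.*

*Proof.* For $r\le\rho$, the formula for $G*\mathbf 1_{B_\rho}$ gives $(\mathbf 1_{B_r},\mathbf 1_{B_\rho})=\frac{2\pi}{15}(5\rho^2r^3-r^5)$. Hence
$$\frac{|B_r|\operatorname{Per}(B_\rho)+|B_\rho|\operatorname{Per}(B_r)}{20\pi}-(\mathbf 1_{B_r},\mathbf 1_{B_\rho})=\frac{2\pi}{15}\,r^2(\rho-r)^2(2\rho+r)\ge0. \tag{5.4}$$
Define $r(s)$ by $|B_{r(s)}|=|\{v>s\}|$. By the Riesz rearrangement inequality and (5.4),
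$$\|v\|_H^2\le\int_0^\infty\!\!\int_0^\infty(\mathbf 1_{B_{r(s)}},\mathbf 1_{B_{r(s')}})\,ds\,ds'\le\frac{\|v\|_1}{10\pi}\int_0^\infty\operatorname{Per}(B_{r(s)})\,ds .$$
The last integral is at most $TV(v)$, by the isoperimetric inequality and the coarea formula.

If equality holds, (5.4) forces $r(s)$ to be constant where it is positive. So $v=a\mathbf 1_E$, and equality in the isoperimetric inequality makes $E$ a ball. The converse follows from (5.4) with $r=\rho$. ∎

### Part (b)

**Step 1: the exact rates.** Put $\theta=T-t$ and $\mathcal E(t)=\|u(t)\|_H^2$. Taking $v=0$ and $v=2u$ in (2.1) gives $\mathcal E'=-2\,TV(u)$. By Lemma 9 and $M(t)=8\pi\theta$,
$$\mathcal E'\le-\frac{5}{2\theta}\,\mathcal E .$$
Thus $\theta^{-5/2}\mathcal E(t)$ is nonincreasing in $t$. Let $e$ be its limit as $t\uparrow T$.

We have $\iint|x-y|^2u(x)u(y)\le2Mm_0$. Jensen's inequality and (5.3) therefore give
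$$\mathcal E(t)=\frac1{4\pi}\iint\frac{u(t,x)u(t,y)}{|x-y|}\,dx\,dy\ge\frac{M(t)^{5/2}}{4\pi\sqrt{2m_0(0)}} .$$
So $e>0$.

Now $\mathcal E(t)=2\int_t^TTV(u(s))\,ds\sim e\,\theta^{5/2}$, and $TV(u(s))$ is monotone. Compare $TV(u(t))$ with its averages over $(t-\delta\theta,t)$ and $(t,t+\delta\theta)$, let $t\uparrow T$, and then let $\delta\to0$. This gives $TV(u(t))\sim\frac54e\,\theta^{3/2}$.

In terms of $U_t$, we have shown that
$$\int U_t=8\pi,\qquad\int|y|^2U_t\le m_0(0),\qquad\|U_t\|_H^2\to e,\qquad TV(U_t)\to\tfrac54e. \tag{5.5}$$

**Step 2: every limit is a ball of the same radius.** By (5.5), the family $U_t$ is precompact in $L^1$ and bounded in $L^{3/2}$ as $t\uparrow T$. It is therefore precompact in $L^{6/5}$, which embeds continuously in $H$. Any limit point $U$ satisfies
$$\int U=8\pi,\qquad\|U\|_H^2=e,\qquad TV(U)\le\tfrac54e .$$
Lemma 9 gives $e\le\frac45TV(U)$, so equality holds in that lemma. Hence $TV(U)=\frac54e$ and $U=6R^{-3}\mathbf 1_{B_R(y_0)}$ for some $R$ and $y_0$. Since $TV(U)=24\pi/R$, the radius is determined by $e$.

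**Step 3: the centre.** Let $p(t)=\int x\,u(t)$ and $L=\lim_{t\uparrow T}m_0(t)$. Then
$$m_c=m_0-2c\cdot p+|c|^2M .$$
As $t\uparrow T$, we have $M\to0$ and $|p|^2\le Mm_0\to0$. So $m_c(t)\to L$ for each fixed $c$. By (5.3), $m_c(t)\ge L$ for all $c$ and all $t<T$. Choosing $c=p(t)/M(t)$ gives
$$\frac{|p(t)|^2}{M(t)}\le m_0(t)-L\to0 .$$
Therefore $\int y\,U_t=\theta^{-1/2}p(t)\to0$. First moments pass to the limit because second moments are bounded. So $y_0=0$, and $U_t\to a\mathbf 1_{B_R}$ in $L^1$, where $a=6R^{-3}$.

**Step 4: the supremum.** Fix $\delta\in(0,1)$. For $s$ close to $T$ and $k=a(T-s)^{5/2}$,
$$\int(u(s)-k)_+=(T-s)\int(U_s-a)_+\le8\pi\delta\,(T-s).$$
By (5.2), $u(t)\le k$ at $t=s+\delta(T-s)$. That is, $\|U_t\|_\infty\le a(1-\delta)^{-5/2}$. Since $\delta$ is arbitrary and $U_t\to a\mathbf 1_{B_R}$ in $L^1$, we get $\|U_t\|_\infty\to a$. Convergence in $L^p$ follows by interpolation. ∎

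## 6. Dimension two: proof of Theorem 3

The dilation $f\mapsto\lambda^2f(\lambda\,\cdot)$ is an isometry of $H$, preserves mass, and multiplies $TV$ by $\lambda$. Hence $u^\lambda(t,x)=\lambda^2u(\lambda t,\lambda x)$ is again a solution, and $u^\lambda(1)=U_\lambda$.

We have $\int F=6\pi/R=M$. The function $F-M\psi$ lies in $L^2$, and its Fourier transform is $O(|\xi|^{1/2})$ at the origin. So $F\in X$. Put $S(t,x)=t^{-2}F(x/t)$. By (2.5), $S_t=\Delta h_{Rt}$. Thus $S$ is a solution for $t>0$, and $S^\lambda=S$.

Let $w=u-S$, which takes values in $H$. For $\varphi\in H$ with $TV(\varphi)<\infty$, define
$$\beta(t)=TV(u(t))-\int Z_{Rt}\cdot Du(t)\ge0,$$
$$Q_t(\varphi)=TV(S(t)+\varphi)-TV(S(t))-\int Z_{Rt}\cdot D\varphi .$$
Take $v=S(t)+\varphi$ in (2.1), and add the identity $(S_t,\varphi-w)=-\int Z_{Rt}\cdot D(\varphi-w)$ from (2.6). The result is
$$\frac12\frac d{dt}\|w\|_H^2+\beta(t)\le(w_t,\varphi)+Q_t(\varphi). \tag{6.1}$$

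With $\varphi=0$, this shows that $\|w(t)\|_H$ decreases to a limit $d$, and that $\int_1^\infty\beta<\infty$. We will prove that $d=0$.

Choose $\lambda_j\to\infty$ with $\lambda_j\beta(\lambda_j)\to0$. Put
$$w_j=u^{\lambda_j}-S,\qquad V_j=w_j(1)=U_{\lambda_j}-F .$$
For every $t>0$ we have $\|w_j(t)\|_H=\|w(\lambda_jt)\|_H\to d$. Passing to a subsequence, $V_j\rightharpoonup V$ in $H$.

**Step 1: $V=0$ in $\{|x|>R\}$.** Let $\zeta\in C_c^\infty(\{|x|>R\})$ and $0<\delta<1$. For $t\in[\delta,1]$, we have $S=t|x|^{-3}$ and $Z_{Rt}=\nabla S/|\nabla S|$ near the support of $\zeta$. Hence $Q_t(\pm\varepsilon\Delta\zeta)\le C_{\delta,\zeta}\,\varepsilon^2$.

Apply (6.1) to the solution $u^{\lambda_j}$ with $\varphi=\pm\varepsilon\Delta\zeta$, and integrate over $[\delta,1]$:
$$\varepsilon\,|\langle w_j(1)-w_j(\delta),\zeta\rangle|\le\tfrac12\big(\|w_j(\delta)\|_H^2-\|w_j(1)\|_H^2\big)+C_{\delta,\zeta}\,\varepsilon^2 .$$
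Let $j\to\infty$ and then $\varepsilon\to0$. This gives $\langle w_j(1)-w_j(\delta),\zeta\rangle\to0$.

By (2.3), applied to both $u^{\lambda_j}$ and $S$, we have for large $j$
$$|\langle w_j(\delta)-w_j(1/\lambda_j),\zeta\rangle|\le2\delta\,TV(\Delta\zeta).$$
Finally $\langle w_j(1/\lambda_j),\zeta\rangle=\langle w(1),\zeta(\cdot/\lambda_j)\rangle\to0$, because the gradients of $\zeta(\cdot/\lambda_j)$ tend weakly to $0$ in $L^2(\mathbb R^2)$. Since $\delta$ is arbitrary, $\langle V,\zeta\rangle=0$.

**Step 2: $V=0$.** By scaling,
$$\int(1-|Z_R|)\,d|DU_{\lambda_j}|\le TV(U_{\lambda_j})-\int Z_R\cdot DU_{\lambda_j}=\lambda_j\beta(\lambda_j)\to0 .$$
Since $|Z_R|<1$ in $B_R$, the limit $V$ is constant in $B_R$. By (2.6) we also have
$$TV(U_{\lambda_j})=TV(F)+(-\Delta h_R,V_j)+o(1). \tag{6.2}$$
Thus $TV(V_j)$ is bounded, and by (F3) so is $\|V_j\|_2$. Hence $V\in L^2$, and by Step 1 it is a multiple of $\mathbf 1_{B_R}$. An integrable element of $H$ has integral zero, so $V=0$.

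It follows that $V_j\to0$ in $L^p_{loc}$ for $p<2$. By (6.2), also $TV(U_{\lambda_j})\to TV(F)$.

**Step 3: $d=0$.** Put $Y_j=V_j-w_j(1/\lambda_j)$. Since dilations are isometries,
$$\|V_j\|_H^2=(w(\lambda_j),w(1))+(V_j,Y_j).$$
The sequence $w(\lambda_j)$ is bounded in $H$, and $\|w(\lambda_j)\|_2=\lambda_j^{-1}\|V_j\|_2\to0$. So it tends weakly to $0$ in $H$, and the first term tends to $0$.

The sequence $Y_j$ is bounded in $H$, and $|(Y_j,\varphi)|\le2\,TV(\varphi)$ by (2.3). Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $B_L$. Put
$$V_j'=\chi V_j-\Big(\int\chi V_j\Big)\psi .$$
These functions have mean zero, are supported in a fixed compact set, and tend to $0$ in $L^{3/2}$. By the Sobolev–Poincaré inequality, $V_j'\to0$ in $H$. Moreover,
$$TV(V_j-V_j')\le|DU_{\lambda_j}|(B_L^c)+|DF|(B_L^c)+o(1)\le2|DF|(B_L^c)+o(1).$$
The last step uses $TV(U_{\lambda_j})\to TV(F)$ and lower semicontinuity on $B_L$. Hence $d^2\le4|DF|(B_L^c)$. Letting $L\to\infty$ gives $d=0$.

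Therefore $\|U_t-F\|_H=\|w(t)\|_H\to0$ as $t\to\infty$.

**Step 4: the other norms.** Let $0<s<1$. Apply (2.1) to $u^\lambda$ with $v=S(s)$, and integrate over $[s,1]$. Since $TV(u^\lambda(t))$ is nonincreasing,
$$(1-s)\big(TV(U_\lambda)-s^{-1}TV(F)\big)\le\tfrac12\|w(\lambda s)\|_H^2\to0\qquad(\lambda\to\infty).$$
Letting $s\uparrow1$ and using lower semicontinuity gives $TV(U_\lambda)\to TV(F)$.

Apply (4.5) to $u^\lambda$ on $[\frac12,1]$. Since $TV(u^\lambda(\frac12))=2\,TV(U_{\lambda/2})$, the norms $\|U_\lambda\|_\infty$ stay bounded. Then (2.4) gives convergence in $L^2$, and hence in $L^p$ for $2\le p<\infty$.

If $0\le u_0\in L^1$, then $U_\lambda\ge0$ and $\int U_\lambda=M=\int F$. Scheffé's lemma gives convergence in $L^1$. ∎

## 7. Proof of Theorem 4

Let $0<t_1<t_2<T$, where $T=\infty$ if $n=2$. By Theorem 1 and (F1), $u(t_1)$ satisfies the hypotheses of Proposition 8. Apply that proposition with $g=g_{1/j,\,2/j}$ and multiply by $j$. For $s\ge0$ we have $0\le j\eta(s)\le s$ and $j\eta(s)\to s$. Put $w_j(t)=j\,g_{1/j,\,2/j}(u(t))$. Fatou's lemma gives
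$$\int_{t_1}^{t_2}\liminf_j\mathcal D(w_j(t))\,dt\le\int u(t_1)-\int u(t_2). \tag{7.1}$$
Note that $w_j(t)\uparrow\mathbf 1_{\{u(t)>0\}}$, and that $\|w_j(t)\|_\infty=1$ for large $j$.

(a) For $n=2$ the right side of (7.1) is zero. So $\liminf_j\mathcal D(w_j(t))=0$ for a.e. $t$. At such a time, the second bound in Lemma 5(ii) excludes bounded support. If $u(t)=a\mathbf 1_E$, then $E$ has finite perimeter and $w_j(t)=\mathbf 1_E$ for large $j$. The first bound in Lemma 5(ii) excludes this.

(b) For $n=3$ the right side of (7.1) is $8\pi(t_2-t_1)$, by Theorem 2(a). By Lemma 5(i) the integrand is at least $8\pi$. So it equals $8\pi$ for a.e. $t$. If $\{u(t)>0\}$ has finite measure at such a time, it is a ball by Lemma 5(iii).

Suppose finally that $u(t)=a(t)\mathbf 1_{E(t)}$ on $[0,t_0)$. Since $u(t)\in L^1$, the set $E(t)$ is a ball for a.e. small $t$. As $t\to0$, we have $u(t)\to u_0$ in $H$ and $\|u(t)\|_2\le\|u_0\|_2$. Hence $u(t)\to u_0$ strongly in $L^2$, and so $E(0)$ is a ball. ∎

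## 8. Concluding remarks

**The moment condition in Theorem 2(b) is sharp.** Let $n=3$ and $3<\alpha<5$. Put
$$u(t,x)=\frac{5\,r(t)^{-\alpha}}{5-\alpha}\,\mathbf 1_{B_{r(t)}}+|x|^{-\alpha}\,\mathbf 1_{B_{r(t)}^c},\qquad r'=\frac{3(5-\alpha)}{\alpha}\,r^{\alpha-2}.$$
By (2.5), $u_t=\Delta h_{r(t)}$. So $u$ is a solution, and it vanishes when $r(t)$ blows up. All its moments of order less than $\alpha-3$ are finite, and $\alpha-3$ can be arbitrarily close to $2$. This solution is self-similar with length scale $(T-t)^{-1/(\alpha-3)}$, and its profile is not a characteristic function.

**What remains open.** We have not identified the extinction profiles for $n\ge4$, or for sign-changing data when $n=3$. We also have no formula for the radius $R$ in Theorem 2(b) in terms of $u_0$.
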